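# The approximability of distance-generalized dense subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $h$-density of a node set is the number of its node pairs joined by a path of length at most $h$ inside the set, divided by the size of the set. Maximizing it takes polynomial time for $h=1$ and is NP-hard for $h=2$. For $h\ge2$, the known algorithms guarantee only about the square root of the optimum.

We show that the best approximation ratio for $h=2$ is $\Theta(\log n/\log\log n)$. Our algorithm attains this ratio in near-linear time. No polynomial-time algorithm beats it by more than a constant factor, unless 3SAT has randomized algorithms running in time $2^{n^\gamma}$ for every $\gamma>0$. Under the same assumption, the best ratio for every fixed $h\ge3$ lies between $n^{\Omega(1/\log\log n)}$ and $O(n^{1/3})$.

We also determine how much longer the paths in the output must be to allow a constant ratio. With length $\lfloor 3h/2\rfloor$, distance-generalized cores give a 2-approximation. With any shorter length, no constant ratio is possible unless $\mathbf{NP}\subseteq\mathbf{BPP}$.

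## 1 Introduction

The densest subgraph is a standard model of a cohesive group, largely because it is easy to compute. It can be found exactly with minimum cuts [13], and the peeling that produces the core decomposition gives a 2-approximation [7].

Bonchi, Khan and Severini [5] generalized cores and dense subgraphs by counting pairs within distance $h$ instead of edges. They showed that some $(k,h)$-core has density $\Omega(\sqrt{\rho})$, where $\rho$ is the optimum. Tatti [24] approximated these cores in quasilinear time and extended the square-root bound to approximate cores, with an extra instance-dependent factor. Tatti also proved that the exact problem is NP-hard for $h=2$.

These results leave the approximation ratio anywhere between $1+\epsilon$ and $O(\sqrt n)$. The difficulty is that a node can be useful either as an endpoint or as an intermediate node. Choosing endpoints is a density problem, while choosing intermediate nodes is a covering problem.

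We study a more general task. The optimum is measured with paths of length $h$, and the output is measured with paths of length $g\ge h$. Every pair $(h,g)$ falls into one of three classes. The lower bounds in the table use the assumption stated in the abstract.

| Path lengths | Case $g=h$ | Our algorithm | Our lower bound |
|---|---|---|---|
| $2g\ge 3h-1$ | $h=1$ | $2+\epsilon$ | none |
| $2g=3h-2$ | $h=2$ | $O(\log n/\log\log n)$ | $\Omega(\log n/\log\log n)$ |
| $2g\le 3h-3$ | $h\ge3$ | $O(n^{1/3})$ | $n^{\Omega(1/\log\log n)}$ |

The ratio in the middle row arises as follows. We compute node weights that span $L=O(\log n)$ binary scales. We then keep the nodes above a threshold and sample the lighter nodes at a rate discounted by $L$. The discount loses a factor of $L$, but each pair contributes at $\log L$ different thresholds.

For the matching lower bound, we build graphs with $L$ scales in which a solution can profit from only $O(\log L)$ of them, unless a given formula is satisfiable. Ordinary parallel repetition loses a factor of $\log\log n$ here, so we construct a game with a different kind of soundness.

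Section 2 states the results. Section 3 covers the algorithms based on cores. Sections 4 and 5 give the algorithm for the middle row and make it fast. Section 6 proves the lower bounds, with one proof deferred to the appendix. Related work is in Section 7 and open questions are in Section 8.

## 2 Preliminaries and problem definition

Let $G=(V,E)$ be an undirected graph with $n$ nodes, $m$ edges and no isolated nodes. An *$h$-path* is a path with at most $h$ edges. For $v\in X\subseteq V$, let $N(v;h,X)$ be the set of nodes, including $v$, that $v$ reaches by an $h$-path inside $X$. We omit $X$ when $X=V$, and we put $\deg_h(v;X)=|N(v;h,X)|-1$. The *$(k,h)$-core* is the largest $X$ with $\deg_h(v;X)\ge k$ for all $v\in X$.

Let $E_h(X)$ be the set of pairs of distinct nodes joined by an $h$-path inside $X$. Define
$$
\mathrm{dns}(X;h)=\frac{|E_h(X)|}{|X|}
\qquad\text{and}\qquad
\rho_h=\max_{X\neq\emptyset}\mathrm{dns}(X;h).
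$$

**Problem 2.1** (Dense$(h,g)$). Let $1\le h\le g$ be fixed. Given $G$, find a set $Y$ with $\mathrm{dns}(Y;g)\ge\rho_h/\phi$. We call $\phi$ the *ratio*.

Logarithms are binary, $x^+=\max(x,0)$, and $\tilde O$ hides powers of $\log n$. Our algorithms succeed with high probability, and their running times are expectations.

**Proposition 2.1.** *Dense$(h,g)$ can be solved*

1. *with ratio $2+\epsilon$ in $\tilde O(m\epsilon^{-4})$ time, if $2g\ge3h-1$;*
2. *with ratio $O(\log n/\log\log n)$ in polynomial time, if $2g=3h-2$, and in $\tilde O(m)$ time if $g=h=2$;*
3. *with ratio $O(n^{1/3})$ in $\tilde O(m)$ time, in all cases.*

Our sharpest lower bounds use the following assumption.

**Hypothesis H.** For some $0<\gamma<1$, no bounded-error randomized algorithm decides 3SAT formulas of size $\nu$ in time $2^{O(\nu^\gamma)}$.

We do not use the Exponential Time Hypothesis, whose refutation was recently announced. Hypothesis H follows from the randomized form of the Satisfiability Hypothesis. See [20] for both.

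**Proposition 2.2.** *Under the assumption in the first column, no randomized polynomial-time algorithm solves Dense$(h,g)$ with the stated ratio. Here $\epsilon>0$ is arbitrary, and $c>0$ depends only on $g$ and $\gamma$.*

| Assumption | $2g=3h-2$ | $2g\le3h-3$ |
|---|---|---|
| $\mathbf{NP}\not\subseteq\mathbf{BPP}$ | any constant | any constant |
| $\mathbf{NP}\not\subseteq\mathbf{BPTIME}(2^{\mathrm{polylog}})$ | $\log^{1-\epsilon}n$ | $2^{\log^{1-\epsilon}n}$ |
| Hypothesis H | $c\log n/\log\log n$ | $n^{c/\log\log n}$ |

We will use the neighborhood size estimator of Cohen [8]. Given $Y$ and $g$, it approximates $\deg_g(v;Y)$ for all $v\in Y$ within a factor of $1\pm\epsilon$, with high probability, in $\tilde O(m\epsilon^{-2})$ time. It therefore also approximates $\mathrm{dns}(Y;g)$.

## 3 Dense subgraphs from cores

This section proves parts 1 and 3 of Proposition 2.1. Let $k_g$ be the largest $k$ for which the $(k,g)$-core is nonempty. This core has $g$-density at least $k_g/2$.

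**Lemma 3.1.** *If $g\ge\lfloor3h/2\rfloor$, then $k_g\ge\rho_h$.*

*Proof.* Let $X$ be optimal. The graph $(X,E_h(X))$ has $\rho_h|X|$ edges, so it has a subgraph of minimum degree at least $\rho_h$. Let $U$ be the nodes of this subgraph, and let $Y$ be the nodes within distance $\lfloor h/2\rfloor$ of $U$ in $G$.

An $h$-path with both ends in $U$ lies in $Y$. Hence $|N(u;h,Y)|\ge\rho_h+1$ for every $u\in U$. Each $y\in Y$ reaches some $u\in U$ by an $\lfloor h/2\rfloor$-path in $Y$, and then $N(y;g,Y)\supseteq N(u;h,Y)$. ∎

To avoid computing the core, we peel in batches, following Bahmani et al. [4].

**Lemma 3.2.** *A set $Y$ with $\mathrm{dns}(Y;g)\ge k_g/(2+\epsilon)$ can be found in $\tilde O(m\epsilon^{-4})$ time.*

*Proof.* For each power $k\in[1,n]$ of $1+\epsilon$, start with $Y=V$. Estimate all degrees $\deg_g(v;Y)$ with fresh randomness, and mark the nodes whose estimate is below $(1-\epsilon)k$. If at most $\epsilon|Y|$ nodes are marked, the run succeeds. Otherwise delete the marked nodes and repeat, failing if $Y$ becomes empty.

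A run has $O(\epsilon^{-1}\log n)$ rounds. If $k\le k_g$, no node of the $(k_g,g)$-core is ever marked, so the run succeeds. A successful run ends with
$$
2\,\mathrm{dns}(Y;g)\ge(1-\epsilon)^2k/(1+\epsilon).
$$
Return the set for the largest successful $k$, and rescale $\epsilon$. ∎

*Proof of Proposition 2.1, parts 1 and 3.* Part 1 follows from the two lemmas.

For part 3, we may take $g=h$. Let $X$ be optimal, and recall the argument of [5]. Deleting any $u\in X$ destroys at least $\rho_h$ pairs, all contained in $N(u;h,X)$. Thus $\binom{k_h+1}{2}\ge\rho_h$, and Lemma 3.2 has ratio $O(\sqrt{\rho_h})$.

Also, $|X|\ge2\rho_h$, so $\mathrm{dns}(V;h)\ge2\rho_h^2/n$. We estimate the densities of these two candidates and return the better one. The ratio is $O(\min(\sqrt{\rho_h},\,n/\rho_h))\subseteq O(n^{1/3})$. ∎

## 4 A slow algorithm for paths of length two

Let $h=g=2$ and $\rho=\rho_2$. For a pair $uv\in E_2(V)$, put $C_{uv}=N(u;1)\cap N(v;1)$. We call $\{u\}$, $\{v\}$ and $C_{uv}$ the *options* of the pair. The pair belongs to $E_2(Y)$ exactly when $Y$ meets all three options.

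Given positive node weights $x$, write $x(U)=\sum_{u\in U}x_u$. Each pair selects its lightest option, with ties broken in a fixed way, and *charges* every node in that option. The *load* of a node is the number of pairs that charge it. Then
$$
\Phi(x):=\sum_{uv\in E_2(V)}\min\bigl(x_u,x_v,x(C_{uv})\bigr)=\sum_{w\in V}x_w\,\mathrm{load}(w). \tag{1}
$$

Algorithm 1 looks for weights with a large value of $\Phi(x)/x(V)$.

> **Algorithm 1:** Weights$(\theta)$
>
> 1. Set $x_v\leftarrow1$ for all $v$.
> 2. Repeat $J=\lceil13\log n\rceil$ times:
>    - Find a set $H$ containing every node of load at least $2\theta$ and no node of load below $\theta$.
>    - If $x(H)\ge x(V)/16$, return $x$.
>    - Double $x_v$ for all $v\in H$.
> 3. Report failure.

**Lemma 4.1.** *If $\theta\le\rho/4$, then Weights returns $x\in[1,n^3]^V$ with $\Phi(x)\ge\theta x(V)/16$.*

*Proof.* A completed round multiplies $x(V)$ by at most $17/16$. Hence a returned vector has $x(V)\le n(17/16)^{J-1}\le n^3$, and Eq. 1 gives the bound on $\Phi(x)$.

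Suppose that the algorithm fails. Let $X$ be optimal. For each pair in $E_2(X)$, fix one *witness* in $X$ from each of its three options. In every round, each pair charges at least one of its witnesses. The nodes of $X\setminus H$ receive at most $2\theta|X|\le|E_2(X)|/2$ charges. So in every round at least half of the pairs have a witness in $H$.

Some pair therefore has a witness in $H$ in at least $J/2$ rounds, and one of its witnesses is doubled at least $J/6$ times. This gives $2^{J/6}\le n(17/16)^J$, which is false for $J\ge13\log n$. ∎

Next we round the weights. Let $L$ be a power of two with $3\log n\le L<6\log n$. A *scale* is an integer $j$ with $1/L\le2^j\le\max_vx_v$. The random set $Y_j$ contains every node with $x_v\ge2^j$. It contains each other node independently with probability $x_v/(L2^j)$.

**Lemma 4.2.** *Let $x$ be as in Lemma 4.1 and put $\theta'=\theta\log L/(192L)$. For some scale $j$, we have $\mathrm{dns}(Y_j;2)>\theta'$ with probability at least $(\theta'/\rho)^2/2$.*

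*Proof.* For a node $v$, the values $2^j\le x_v$ sum to at most $2x_v$, and at most $L$ scales have $2^j>x_v$. Hence
$$
\sum_j2^j\,\mathbb E|Y_j|\le3x(V).
$$

Consider a pair $uv$ whose term in $\Phi(x)$ is $y$. Exactly $\log L$ scales satisfy $y/L<2^j\le y$. At each of them, $Y_j$ contains $u$ and $v$, and it meets $C_{uv}$ with probability at least
$$
1-e^{-y/(L2^j)}\ge\frac{y}{2L2^j}.
$$
Hence
$$
\sum_j2^j\,\mathbb E|E_2(Y_j)|\ge\frac{\log L}{2L}\Phi(x)\ge6\theta'x(V).
$$

Some scale thus has $\mathbb E|E_2(Y_j)|\ge2\theta'\,\mathbb EZ$, where $Z=|Y_j|$. Since $Z\ge1$ is a sum of independent indicators, $\mathbb EZ^2\le2(\mathbb EZ)^2$. Let $\mathcal A$ be the event $\mathrm{dns}(Y_j;2)>\theta'$. We always have $|E_2(Y_j)|\le\rho Z$, so
$$
\theta'\,\mathbb EZ\le\mathbb E\bigl[|E_2(Y_j)|-\theta'Z\bigr]\le\rho\,\mathbb E[Z1_{\mathcal A}]\le\rho\sqrt{2\Pr(\mathcal A)}\;\mathbb EZ. \qquad∎
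$$

## 5 Computing the loads faster

There may be $\Theta(n^2)$ pairs, so we cannot afford exact loads. We sample pairs by coloring the nodes, as in [22]. Let $d=\max_v|N(v;1)|$. The largest star shows that $\rho\ge(d-1)/2\ge d/4$.

**Lemma 5.1.** *If $\theta\ge d/16$, a round of Weights can be implemented in $\tilde O(m)$ time.*

*Proof.* Color the nodes independently and uniformly with $d$ colors. By sorting each $N(w;1)$ by color, list all triples $(u,v,w)$ in which $u,v\in N(w;1)$ are distinct and have the same color. The expected number of triples is at most $\sum_w|N(w;1)|^2/d=O(m)$. Sorting the triples gives every monochromatic pair together with its entire set $C_{uv}$. So we can compute the charges of these pairs exactly.

Estimate $\mathrm{load}(w)$ by $d$ times the number of monochromatic pairs that charge $w$. The events that distinct pairs are monochromatic are pairwise independent. The estimate is therefore unbiased, with variance at most $d\,\mathrm{load}(w)\le16\theta\,\mathrm{load}(w)$.

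Average a constant number of estimates and compare the result with $3\theta/2$. By Chebyshev's inequality, this separates loads below $\theta$ from loads of at least $2\theta$ with probability $2/3$. A majority vote over $O(\log n)$ repetitions gives $H$. ∎

*Proof of Proposition 2.1, part 2.* First let $h=2$. Run Weights for $\theta=d/16,d/8,\ldots$, up to $n$. One of these values lies in $(\rho/8,\rho/4]$. For every returned vector and every scale, draw $O(\log^3n)$ sets $Y_j$. By Lemma 4.2, with high probability one of them has density $\Omega(\rho\log L/L)$. Estimate all densities and return the best set. The total time is $\tilde O(m)$.

Now let $h=2t$ and $g=3t-1$. Let $G^t$ join the nodes at distance at most $t$ in $G$. A midpoint of an $h$-path is within distance $t$ of both ends, so $\rho_2(G^t)\ge\rho_h(G)$. Run the algorithm on $G^t$, obtaining a set $Z$ with $\mu|Z|$ connected pairs.

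Repeatedly discard nodes that belong to fewer than $\mu/2$ remaining pairs. The surviving set $U$ retains at least $\mu|Z|/2$ pairs. Let $U'$ be the nodes within distance $t-1$ of $U$ in $G$, and put $Y=Z\cup U'$.

Each retained pair has a node of $Z$ within distance $t$ of both ends, so it is joined by a $2t$-path in $Y$. Consequently, every node of $U'$ has $g$-degree at least $\mu/2$ in $Y$. Thus $|E_g(Y)|\ge\max(\mu|Z|/2,\ \mu|U'|/4)$, which gives $\mathrm{dns}(Y;g)\ge\mu/6$. ∎

## 6 Hardness of approximation

We prove Proposition 2.2 in three steps. A formula becomes a projection game, the game becomes a covering problem that we call a template, and the template becomes a graph.

### 6.1 Projection games

A *game* has question sets $A,B$, label sets $\Sigma_A,\Sigma_B$, and a multiset of constraints $(a,b,\pi)$. Here $\pi$ is a possibly partial map from $\Sigma_A$ to $\Sigma_B$, and every question occurs in some constraint. A labeling satisfies $(a,b,\pi)$ if $\pi$ maps the label of $a$ to the label of $b$.

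The *value* is the largest fraction of constraints satisfied by a labeling. The *size* is the maximum of $|\Sigma_A|$, $|\Sigma_B|$ and the number of constraints. The *$t$-fold repetition* draws $t$ independent constraints, uses the two tuples as questions, and requires all $t$ constraints to hold.

We use three known results. Both reductions take time polynomial in the output size and map satisfiable formulas to games of value 1.

- **(G1)** [2, 23] For every $L$, 3SAT of size $\nu$ reduces to games of size $\nu^{O(L)}$. Unsatisfiable formulas give value at most $2^{-6L}$.
- **(G2)** [21] There is an integer $c_0\ge1$ such that, for every $w=w(\nu)\ge2$, 3SAT reduces to games with at most $\nu^{1+o(1)}w^{c_0}$ constraints, $\log|\Sigma_A|\le w^{c_0}$ and $|\Sigma_B|\le w^{c_0}$. Unsatisfiable formulas give value at most $1/w$.
- **(G3)** [11] The $t$-fold repetition of a game of value at most $\delta$ has value at most $(4\delta)^{t/4}$.

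We need to control the overlap between lists of labels. Expectations below are over a random constraint.

**Definition 6.1.** A game is *$(s,\eta)$-sound* if all lists $S_a\subseteq\Sigma_A$ and $\Lambda_b\subseteq\Sigma_B$ with $|\Lambda_b|\le s$ satisfy
$$
\mathbb E|\pi(S_a)\cap\Lambda_b|\le\eta\,\bigl(\mathbb E|S_a|+\mathbb E|\Lambda_b|+1\bigr).
$$

**Lemma 6.1.** *If the value is at most $\delta$ and $|\Lambda_b|\le s$ for all $b$, then for every $\eta>0$,*
$$
\mathbb E|\pi(S_a)\cap\Lambda_b|\le\eta\,\mathbb E|S_a|+\delta s^2/\eta.
$$

*Proof.* If $|S_a|>s/\eta$, the intersection has at most $\eta|S_a|$ elements. Now label each question with a random member of its list, or arbitrarily if the list is empty. A constraint with $|S_a|\le s/\eta$ is satisfied with probability at least $|\pi(S_a)\cap\Lambda_b|\,\eta/s^2$. ∎

For $L\ge16$, a game of value at most $2^{-6L}$ is therefore $(4^L,L^{-4})$-sound. Thus (G1) provides this soundness with size $2^{O(L\log\nu)}$. The next result removes the factor $\log\nu$. Its proof is in the appendix.

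**Proposition 6.1.** *Fix $0<\gamma<1$. There is an integer $L$ with $\nu^{\Omega(1)}\le L\le\nu^\gamma$ such that 3SAT of large size $\nu$ reduces, in time $2^{O(L)}$, to games of size $2^{O(L)}$. Satisfiable formulas give value 1, and unsatisfiable formulas give $(4^L,L^{-4})$-sound games.*

### 6.2 From games to templates

A *template* consists of a graph $F$, a set of *pieces*, and positive integers $D,k,\ell\le|V(F)|$. For each piece $e$ and each $i\in[D]$, the graph has a *left port* $p_{ei}$ and a *right port* $q_{ei}$. The other nodes are *inner*. Ports are adjacent only to inner nodes, and ports with different indices $i$ lie in different components.

A template also has a *thickness* $c\in\{1,2\}$. If $c=2$, no inner node is adjacent to both a left and a right port.

For a set $S$ of inner nodes, let $f_e(S)$ be the fraction of indices $i$ for which $p_{ei}$ and $q_{ei}$ are joined by a $g$-path that uses only ports and nodes of $S$.

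**Definition 6.2.** A template is *complete* if there are $k$ inner nodes and $\ell$ pieces such that, for each chosen piece $e$ and each $i$, the ports $p_{ei}$ and $q_{ei}$ are joined by a path of length $c+1$ through chosen inner nodes. It is *$\lambda$-sound* if every set $S$ of inner nodes satisfies
$$
\frac1\ell\sum_e\bigl(f_e(S)-\lambda\bigr)^+\le\lambda\frac{|S|}{k}+\lambda^2. \tag{2}
$$

In the next two lemmas we assume that $|A|=|B|$ and that each question of a random constraint is uniformly distributed. To arrange this, give each question as many clones as it has constraints, and let a random constraint use independent random clones of its two questions. The value and Definition 6.1 are preserved, as we see by fixing a random clone of each question and averaging. We only need to sample from the resulting distribution.

**Lemma 6.2.** *Let $L\ge16$ and $\lambda=(\log L+7)/L$. From a game of size $M$ we can build a random template of thickness 1 in time $\mathrm{poly}(M,2^L)$. If the value is 1, the template is complete. If the game is $(4^L,L^{-4})$-sound, the template is $\lambda$-sound with probability at least $0.9$.*

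*Proof.* Put $D=L$ and $k=L|A|$. The inner nodes are $[L]\times A\times\Sigma_A$. We draw $\ell$ independent *tests*. A test consists of

- a random question $b$;
- $L$ constraints $(a_i,b,\pi_i)$, drawn independently given $b$;
- a uniform level $j\in[L]$;
- a uniformly random function $\chi:\Sigma_B\to[2^j]$.

The test contributes one piece for each $\tau\in[2^j]$. Both ports with index $i$ of this piece are adjacent to all nodes $(i,a_i,\sigma)$ with $\chi(\pi_i(\sigma))=\tau$.

Given a labeling of value 1, choose its labels for every $i$. From each test, choose the piece to which $\chi$ maps the label of $b$. This proves completeness.

For soundness, fix $S$ and view it as lists $S^i_a$. For one test, put $\Pi_i=\pi_i(S^i_{a_i})$ and $s=\sum_i|S^i_{a_i}|$. Then $\mathbb Es=L|S|/k$. Since $\lambda\ge1/L$, the test contributes at most $Z/L$ to the sum in Eq. 2, where
$$
Z=\sum_\tau\bigl(|\{i:\tau\in\chi(\Pi_i)\}|-1\bigr)^+=\sum_i|\chi(\Pi_i)|-\Bigl|\chi\Bigl(\bigcup_i\Pi_i\Bigr)\Bigr|.
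$$

We have $Z\le\min(L2^j,s)$. Moreover, $Z$ is at most $U=\sum_{i<i'}|\Pi_i\cap\Pi_{i'}|$ plus the number of pairs in $\bigcup_i\Pi_i$ that collide under $\chi$. Therefore
$$
\mathbb E_\chi Z\le\min(L2^j,\ s,\ s^22^{-j})+U\cdot1[s\le L2^L].
$$
The indicator is justified because the minimum equals $L2^j$ when $s>L2^L$.

Sum the minimum over the levels. Those with $2^j\le s/L$ contribute at most $2s$, and so do those with $2^j\ge s$. At most $\log L+1$ levels remain. So the minimum has expectation at most $(\log L+5)\,\mathbb Es/L$.

To bound the second term, we may empty every list longer than $L2^L$. Fix $i<i'$, and let $\Lambda_b$ consist of the labels $\beta$ with $\Pr(\beta\in\Pi_{i'}\mid b)\ge L^{-2}$. Then $|\Lambda_b|\le L^32^L\le4^L$ and $\mathbb E|\Lambda_b|\le L^2\,\mathbb E|S^{i'}_a|$. The sets $\Pi_i$ and $\Pi_{i'}$ are independent given $b$, so
$$
\begin{aligned}
\mathbb E|\Pi_i\cap\Pi_{i'}|
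&\le L^{-2}\,\mathbb E|S^i_a|+\mathbb E|\Pi_i\cap\Lambda_b|\\
&\le2L^{-2}\bigl(\mathbb E|S^i_a|+\mathbb E|S^{i'}_a|\bigr)+L^{-4}.
\end{aligned}
$$
The sum over $i<i'$ is at most $2\,\mathbb Es/L+L^{-2}$. Altogether, $\mathbb E[Z/L]\le\lambda|S|/k+L^{-3}$.

Finally, $0\le Z/L\le2^L$, and there are at most $2^{LM^2}$ sets $S$. By Hoeffding's inequality, $\ell=\mathrm{poly}(M,2^L)$ tests bring all empirical averages within $L^{-3}$ of their expectations with probability $0.9$. Since $2L^{-3}\le\lambda^2$, Eq. 2 follows. ∎

**Lemma 6.3.** *Let $0<\lambda<1$. From a game of size $M$ we can build a random template of thickness 2 in time $\mathrm{poly}(M,1/\lambda)$. If the value is 1, the template is complete. If the value is at most $\lambda^5/16$, the template is $\lambda$-sound with probability at least $0.9$.*

*Proof.* For every prime power $q$ there is an explicit $q$-regular bipartite graph $H$ of girth above $g+1$, with $n_H=q^{O(g)}$ nodes on each side [18]. The inner nodes are $(x,a,\sigma)$ for left nodes $x$ of $H$, and $(y,b,\beta)$ for right nodes $y$.

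Put $D=1$, $k=2n_H|A|$ and $\ell=qn_H$. Each edge $xy$ of $H$ is a piece and receives an independent random constraint $(a,b,\pi)$. Join $(x,a,\sigma)$ to $(y,b,\pi(\sigma))$ whenever $\pi(\sigma)$ is defined. Join the left port to all nodes $(x,a,\cdot)$ and the right port to all nodes $(y,b,\cdot)$. A labeling of value 1, used at every node of $H$, proves completeness.

A $g$-path between the ports of $xy$ projects to a walk from $x$ to $y$ in $H$. By the girth bound, this walk uses the edge $xy$. So $f_{xy}(S)$ is at most the indicator of $\pi(S_{x,a})\cap S_{y,b}\ne\emptyset$.

Apply Markov's inequality to the lists $S_{y,b}$ longer than $2/\lambda$. Apply Lemma 6.1 to the others, with $\eta=1/s=\lambda/2$. The indicator has expectation at most
$$
\frac\lambda2\bigl(\mathbb E|S_{x,a}|+\mathbb E|S_{y,b}|\bigr)+\frac{\lambda^2}2.
$$
The average of this bound over the edges of $H$ is $\lambda|S|/k+\lambda^2/2$.

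The indicators are independent. By Hoeffding's inequality, Eq. 2 fails for some $S$ with probability at most $2^{2n_HM^2}e^{-\ell\lambda^4/2}$. This is below $0.1$ for a suitable $q=O(M^2\lambda^{-4})$. ∎

### 6.3 From templates to graphs

A template rewards only designated pairs of ports, whereas density counts every connected pair. The following construction makes the unintended pairs coincide so often that they become negligible.

**Proposition 6.2.** *Let $h\le g$ and $0<\lambda<1$. Assume that $c=1$ and $2g=3h-2$, or that $c=2$ and $2g\le3h-3$. From a template $F$ of thickness $c$ we can build a random graph and a number $n_0$ in time $\mathrm{poly}(|V(F)|,1/\lambda)$ such that:*

1. *if the template is complete, then $\rho_h\ge n_0/4$;*
2. *if the template is $\lambda$-sound, then $\rho_g\le5\lambda n_0$ with probability at least $0.9$.*

*Proof.* Write $h=t+(c-1)+t'$ with $t'\in\{t,t+1\}$. In both cases the assumptions give
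$$
t\ge1,\qquad h\le2t+2,\qquad g<h+t. \tag{3}
$$
Let $M$ be an integer exceeding $|V(F)|$, $1/\lambda$ and a large constant depending on $g$. Put
$$
\Delta=\ell DM^3,\quad r=\lceil c_1\log M\rceil,\quad R=\Delta3^r,\quad T=R3^r,\quad n_0=kT^2.
$$
Here $c_1$ is a large constant depending only on $g$. Bounds written as $M^{O(g)}$ do not depend on $c_1$. Let $\mathcal V=\mathbb F_3^r$, with coordinatewise multiplication.

*Sharing the ports.* A *cell* is a pair $(x,y)\in[R]^2$. Independently for each cell and each piece $e$, draw $\alpha_{xye}$ uniformly from $\mathcal V$. Obtain $\alpha'_{xye}$ by adding a uniform vector from $\{\pm1\}^r$. The cell *uses* the *left socket* $(e,x,\alpha_{xye})$ and the *right socket* $(e,y,\alpha'_{xye})$. The last entry of a socket is its *address*.

Take one copy of $F$ for each cell. Identify the copies of $p_{ei}$ in cells that use the same left socket of $e$, and likewise for $q_{ei}$. Call the result $\Gamma$. Paths in $\Gamma$ project to walks in $F$, so ports with different indices $i$ still lie in different components.

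*Adding terminals.* For all $e,i,x,y$ and all $\omega\in\mathcal V$, create a *left group* $(e,x,\omega)$ of $kT/\ell$ new nodes and a *right group* $(i,y,\omega)$ of $kT/D$ new nodes. These nodes are the *terminals*. There are $n_0$ right terminals, and each piece has $n_0/\ell$ left terminals.

Take a copy $\Gamma_{sz}$ of $\Gamma$ for every $(s,z)\in\mathcal V^2$. In this copy, *assign*

- the port $p_{ei}$ of socket $(e,x,\alpha)$ to the left group $(e,x,s+z\alpha)$;
- the port $q_{ei}$ of socket $(e,y,\alpha')$ to the right group $(i,y,s+z\alpha')$.

Extend each left port to a *tail*: a private path of $t-1$ nodes, starting with the port, whose last node is adjacent to the whole assigned group. If $t=1$, instead delete the port and join its neighbors to the whole group. Treat right ports in the same way with $t'$. This completes the graph.

A *block* $\kappa=(x,y,s,z)$ is the copy of $F$ for cell $(x,y)$ in $\Gamma_{sz}$. There are $T^2$ blocks. Since $\alpha_{xye}$ and $\alpha'_{xye}$ differ in every coordinate, the map
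$$
(s,z)\mapsto(s+z\alpha_{xye},\ s+z\alpha'_{xye})
$$
is a bijection. So for a left group of piece $e$ and a right group of index $i$, exactly one block has $p_{ei}$ and $q_{ei}$ assigned to them. We call this block *responsible* for the two groups.

Each port of $F$ has at most $R3^r9^r=T^2/\Delta$ copies. Hence the tails contain at most $hMT^2/\Delta\le\lambda n_0$ nodes.

*Completeness.* Take the $k$ chosen inner nodes in every block, all tails, all right terminals, and the left terminals of the $\ell$ chosen pieces. This set has at most $4n_0$ nodes. Each of its $n_0^2$ left–right pairs is joined by an $h$-path through the responsible block.

*Soundness.* A *line* consists of all left terminals with a given $x$, or all right terminals with a given $y$. It has at most $Mn_0/R$ terminals.

A *chain* is a sequence $P_0,C_1,P_1,\ldots,C_j,P_j$ with $1\le j\le g$, where the $C_i$ are distinct cells and $P_{i-1}\ne P_i$ are sockets used by $C_i$. It is *direct* if $j=1$ and both sockets belong to the same piece. It is *closed* if $P_0=P_j$.

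A pair of terminals is *bad* if one of the following holds.

- **(B1)** They lie on the same line.
- **(B2)** In some $\Gamma_{sz}$, ports of the two end sockets of a non-direct chain are assigned to their groups.
- **(B3)** They lie on opposite sides, and the cell of their responsible block lies on a closed chain.

*Claim 1: With probability at least $0.9$, every socket is used by at most $2\Delta$ cells and at most $\lambda^2n_0^2$ pairs are bad.*

The number of cells using a socket is binomial with mean $\Delta$. The first statement follows from the Chernoff bound and a union bound.

To count chains of length $j$, fix the piece and side of each socket, in at most $M^{j+1}$ ways. Consecutive cells share $x$ or $y$, as dictated by the side, so the cells can be chosen in at most $R^{j+1}$ ways.

Each cell independently supplies a uniform first address and an independent increment leading to its second address. The increment is uniform in $\{\pm1\}^r$ if the two pieces are equal, and uniform in $\mathcal V$ otherwise. Whatever the increments are, the addresses match at the $j-1$ shared sockets with probability $3^{-r(j-1)}$. Thus the expected number of chains is at most $M^{O(g)}R^2$, and conditioning on a chain being present does not change the distribution of its increments.

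In a non-direct chain, the end addresses agree in each coordinate independently. The probability of agreement is $1/3$ if some increment is uniform in $\mathcal V$. Otherwise $j\ge2$, and the probability is $\frac13+\frac23(-\frac12)^j$. In both cases it lies in $[1/4,1/2]$. If $\zeta$ is the number of agreeing coordinates, then
$$
\mathbb E\,3^{-\zeta}\le(5/6)^r\qquad\text{and}\qquad\Pr(\zeta=r)\le2^{-r}.
$$

For end addresses $\alpha,\alpha'$, the pair $(s+z\alpha,s+z\alpha')$ takes only $9^r3^{-\zeta}$ values. Each value accounts for at most $(kT)^2$ terminal pairs. So the expected number of pairs of type (B2) is at most $M^{O(g)}(5/6)^rn_0^2$.

The blocks of one cell are responsible for at most $Mn_0^2/R^2$ terminal pairs. So the expected number of type (B3) is at most $M^{O(g)}2^{-r}n_0^2$. There are at most $2M^2n_0^2/R$ pairs of type (B1). Markov's inequality proves the claim when $c_1$ is large. From now on we assume its conclusion.

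A *segment* is a path between two terminals with no terminal in its interior. It is *crossing* if its ends lie on different lines.

*Claim 2: A segment between different groups has length at least $2t$. A crossing segment has length at least $h$.*

A tail touches only one group, so such a segment contains an inner node. The parts before the first inner node and after the last have length $t$ or $t'$, according to the side. This gives the first statement.

If the ends lie on opposite sides, the segment contains at least $c$ inner nodes, so its length is at least $t+(c-1)+t'=h$. If the ends lie on different lines of the same side, the first and last inner nodes belong to different blocks. They are then distinct and not adjacent, so the length is at least $2t+2\ge h$.

*Claim 3: Every inner node has $g$-degree at most $\lambda n_0$.*

Without the terminals, the graph has maximum degree at most $2\Delta M+1$. Each non-terminal is adjacent to at most two lines.

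A $g$-path from a given inner node needs at least $t$ steps to reach a terminal. By Eq. 3 and Claim 2, it contains no crossing segment. So all its terminals lie on one line, for which there are $M^{O(g)}$ possibilities. A line is attached to $T^2/R$ blocks, so the line and its neighbors comprise at most $2Mn_0/R$ nodes. Allowing for the part of the path after its last terminal, the $g$-degree is at most $M^{O(g)}n_0/R\le\lambda n_0$.

*Claim 4: Suppose that two terminals are joined by a $g$-path in $Y$ and do not form a bad pair. Then they lie in a left group of some piece $e$ and a right group of some index $i$. Within the responsible block, $p_{ei}$ and $q_{ei}$ are joined by a $g$-path whose inner nodes lie in $Y$.*

By (B1), the path contains a crossing segment. The rest of the path has length below $t$, so by Claim 2 this segment already joins the two groups. Drop its tails, restoring an end port if it was deleted. We obtain a $g$-path in some $\Gamma_{sz}$ between two ports assigned to these groups.

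Cut this path at its ports. Each part lies in one cell. The ports are distinct and lie in one component, so they have the same index $i$ and belong to distinct sockets. We get a sequence $P_0,C_1,\ldots,C_j,P_j$ in which only the cells may repeat.

Shortcut the sequence by always jumping to the last occurrence of the current cell. The result is a chain, which is direct by (B2). Hence $C_1=C_j$, the end ports are $p_{ei}$ and $q_{ei}$ for some $e$, and $C_1$ is the cell of the responsible block.

Suppose that the sequence contains another cell. Take a maximal run of cells different from $C_1$. It starts and ends at distinct sockets used by $C_1$. Shortcutting the run and appending $C_1$ gives a closed chain, contrary to (B3). So the path stays in the responsible block.

*Counting the pairs.* Let $Y$ be any node set. At most $\lambda n_0|Y|$ pairs of $E_g(Y)$ contain a tail node. By Claim 3, at most $\lambda n_0|Y|$ contain an inner node. At most $\lambda^2n_0^2$ are bad.

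Let $S_\kappa$ be the inner nodes of $Y$ in block $\kappa$. Let $y_{e\kappa}\le kT/\ell$ count the nodes of $Y$ in the group assigned to the left ports of $e$ in $\kappa$. Each left group occurs for exactly $T$ blocks, so $\sum_{\kappa,e}y_{e\kappa}\le T|Y|$. By Claim 4 and Eq. 2, the number of remaining pairs is at most
$$
\begin{aligned}
kT\sum_{\kappa,e}y_{e\kappa}f_e(S_\kappa)
&\le\lambda kT\sum_{\kappa,e}y_{e\kappa}+\frac{(kT)^2}{\ell}\sum_{\kappa,e}\bigl(f_e(S_\kappa)-\lambda\bigr)^+\\
&\le\lambda n_0|Y|+(kT)^2\sum_\kappa\Bigl(\lambda\frac{|S_\kappa|}k+\lambda^2\Bigr)\\
&\le2\lambda n_0|Y|+\lambda^2n_0^2.
\end{aligned}
$$

In total, $|E_g(Y)|\le4\lambda n_0|Y|+2\lambda^2n_0^2$. If $|Y|\ge2\lambda n_0$, the density is at most $5\lambda n_0$. Otherwise it is below $|Y|/2<\lambda n_0$. ∎

We can now combine the three steps.

*Proof of Proposition 2.2.* Apply Lemma 6.2 if $2g=3h-2$, and Lemma 6.3 with $\lambda=2^{-L}$ otherwise. Then apply Proposition 6.2 and discard isolated nodes.

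Run an algorithm with ratio below $1/(20\lambda)$, and accept if its output has $g$-density above $5\lambda n_0$. A satisfiable formula is accepted whenever the algorithm succeeds. An unsatisfiable formula is accepted with probability at most $0.2$. The excluded ratio is $\Omega(L/\log L)$ in the first case and $\Omega(2^L)$ in the second.

If we start from (G1), both $n$ and the total running time are at most $\nu^{O(L)}$. A large constant $L$ gives the first row of the table. A large constant power of $\log\nu$ gives the second row. Taking $L=\lceil\nu^{\gamma/2}\rceil$ gives $L=\Omega(\log n/\log\log n)$, and hence the bound $n^{c/\log\log n}$.

For the remaining entry, start from Proposition 6.1. Then $n\le2^{O(L)}$, the running time is $2^{O(\nu^\gamma)}$, and $L/\log L=\Omega(\log n/\log\log n)$. ∎

## 7 Related work

The closest works are those of Bonchi et al. [5] and Tatti [24]. Later work on these cores includes local and dynamic algorithms [19] and distance-decaying cores [6]. We know of no earlier improvement on the square-root guarantee and no earlier hardness of approximation for $h$-density. For $h=1$, a linear-time approximation scheme is now available [14].

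The function $\Phi$ extends the linear program of Charikar [7] with a covering term. Multiplicative weights have been applied to ordinary densest subgraphs, for example by Bahmani et al. [3]. Sampling by colors comes from triangle counting [22], and related hashing has been used to estimate the size of Boolean matrix products [1].

A similar jump between lengths two and three is known for spanners. The sparsest 2-spanner has logarithmic approximability [16, 17], while Dinitz et al. [10] proved much stronger hardness for larger stretch. Lemma 6.3 follows their idea of combining randomly sampled constraints with large girth.

Geometrically spaced scales appear in the hardness proof for unique coverage by Demaine et al. [9]. The game in the appendix borrows two devices. Its copied coordinates resemble Khot's smooth label cover [15], and its decoys resemble the confusion rounds of Feige and Kilian [12].

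## 8 Concluding remarks

Under Hypothesis H, we determined the best ratio for 2-density up to a constant factor and attained it in near-linear time. Under the same hypothesis, every longer fixed path length is hard to approximate within an almost polynomial factor. Unless $\mathbf{NP}\subseteq\mathbf{BPP}$, a constant ratio is possible exactly when $g\ge\lfloor3h/2\rfloor$, and in that range cores already provide one.

For $h\ge3$, a gap remains between $n^{\Omega(1/\log\log n)}$ and $O(n^{1/3})$. For $h=2$, we do not know whether the tight bound follows from $\mathbf P\ne\mathbf{NP}$ alone. We have not optimized the logarithmic factors in the running times or evaluated the algorithms experimentally.

## Appendix A: Proof of Proposition 6.1

*The game.* Start from (G2) with $w=\lceil\nu^{\gamma/(3c_0)}\rceil$. For large $\nu$, this base game has at most $\nu^2$ constraints. Put
$$
K=w^{2c_0},\quad t=\lceil\log^2\nu\rceil,\quad\xi=\frac1{64c_0},\quad L=\Bigl\lfloor\frac{\xi K\log w}{64}\Bigr\rfloor,\quad\eta=L^{-4}.
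$$
Then $L=\Theta(K\log\nu)$, $L\le\nu^\gamma$ and $\eta\ge\nu^{-4}$.

A constraint of the new game is generated as follows. Draw $K$ independent base constraints $(a_i,b_i,\pi_i)$ and a uniform $t$-element set $I\subseteq[K]$. For each $i\in I$, draw an independent *decoy* with the same distribution as $a_i$. Put $a_i$ and its decoy in random order.

- The $B$-question is $b=(b_1,\ldots,b_K)$.
- The $A$-question consists of $I$, the questions $b_i$ for $i\notin I$, and the $t$ ordered pairs.

A label assigns a base label to every base question listed. The projection copies the labels outside $I$. For $i\in I$, it applies $\pi_i$ to the label of the real question $a_i$.

An $A$-label has $O(K\log w+tw^{c_0})$ bits, and there are $2^{O(K\log\nu)}$ constraints. So the size is $2^{O(L)}$. If the base game has value 1, so does the new game.

Assume now that the base value is at most $1/w$. Fix lists $S_a$ and $\Lambda_b$ in the new game, with $|\Lambda_b|\le4^L$.

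*Step 1: shortening the lists.* Let $\beta\in\Lambda_b$. Sort the possible continuations of the prefix $\beta_1\cdots\beta_{i-1}$ by the number of members of $\Lambda_b$ that use them, in decreasing order, with ties broken in a fixed way. Let $r_i$ be the position of $\beta_i$ in this order.

Appending $\beta_i$ divides the number of matching members by at least $r_i$. Hence
$$
\prod_ir_i\le4^L\le w^{\xi K/32}.
$$
Call coordinate $i$ *rare* for $\beta$ if $r_i>w^{1/32}$. At most $\xi K$ coordinates are rare. Call $\beta$ *typical* if $I$ contains at most $2\xi t$ of them.

The set $I$ is independent of $b$. By Hoeffding's inequality for sampling without replacement, a given $\beta$ is atypical with probability at most $e^{-2\xi^2t}\le\eta/2$. So atypical labels contribute at most $\frac\eta2\mathbb E|\Lambda_b|$ to the overlap in Definition 6.1.

Now fix $I$, the questions $(b_i)_{i\notin I}$, and labels $(\beta_i)_{i\notin I}$. Let $S'$ be the members of $S_a$ that extend these labels, and let $\Lambda'$ be the typical members of $\Lambda_b$ that extend them. The list $S'$ depends on the $2t$ listed base questions from $A$, and $\Lambda'$ depends on $(b_i)_{i\in I}$.

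Given $b$, a member of $\Lambda'$ can be reconstructed from left to right from $(r_i)_{i\in I}$. Therefore
$$
|\Lambda'|\le2^t\,w^{t/32}\,|\Sigma_B|^{2\xi t}\le s',\qquad\text{where } s'=2^tw^{t/16}.
$$

Put $\mu=\mathbb E|S'|$. It suffices to prove
$$
\mathbb E|\pi(S')\cap\Lambda'|\le\frac\eta2\bigl(\mu+\mathbb E|\Lambda'|\bigr). \tag{4}
$$
Indeed, we can sum Eq. 4 over the fixed labels, average over $I$ and the fixed questions, and add the atypical labels. This gives Definition 6.1.

Let $j=\lceil\log(2/\eta^2)\rceil=O(\log\nu)$ and $\mu_0=(4t\nu^2)^{-j}=2^{-O(\log^2\nu)}$.

*Step 2: the case $\mu\ge\mu_0$.* After fixing the decoys and the orders, we are left with the $t$-fold repetition of the base game. By (G3), its value is at most $\delta=(4/w)^{t/4}$. Moreover,
$$
\delta s'^2=2^{O(t)}w^{-t/8}=2^{-\Omega(\log^3\nu)}.
$$
Drop the labels of the decoys, apply Lemma 6.1 with $\eta/4$, and average over the decoys and orders. For large $\nu$, this gives
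$$
\mathbb E|\pi(S')\cap\Lambda'|\le\frac\eta4\mu+\frac{4\delta s'^2}\eta\le\frac\eta2\mu.
$$

*Step 3: the case $\mu<\mu_0$.* Let $f=\sqrt{|S'|}$, a function of $2t$ independent base questions. Then $\mathbb Ef^2=\mu$. Since $|S'|$ is an integer, also $\mathbb Ef\le\mu$.

Write $f=\sum_{J\subseteq[2t]}f_J$ for the Efron–Stein decomposition. Its terms are orthogonal, and the conditional expectation of $f$ given the coordinates in $J$ is $\sum_{J'\subseteq J}f_{J'}$.

Every base question has probability at least $\nu^{-2}$. This conditional expectation is therefore at most $\nu^{2|J|}\mu$. It is nonnegative and has mean at most $\mu$, so
$$
\mathbb Ef_J^2\le\nu^{2|J|}\mu^2.
$$

Let $J^*$ be the set of positions of the real questions. It is independent of the $2t$ listed questions, and $\Pr(J\subseteq J^*)\le2^{-|J|}$. Averaging $f$ over the decoys gives $\bar f=\sum_{J\subseteq J^*}f_J$. Splitting the sum at $|J|=j$, we get
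$$
\mathbb E\bar f^2\le\sum_J2^{-|J|}\,\mathbb Ef_J^2\le2^{-j}\mu+(2t\nu^2)^j\mu^2\le2^{1-j}\mu\le\eta^2\mu.
$$

The list $\Lambda'$ does not depend on the decoys. By the Cauchy–Schwarz inequality,
$$
\mathbb E|\pi(S')\cap\Lambda'|\le\mathbb E\bigl[f\sqrt{|\Lambda'|}\bigr]=\mathbb E\bigl[\bar f\sqrt{|\Lambda'|}\bigr]\le\eta\sqrt{\mu\,\mathbb E|\Lambda'|}.
$$
This implies Eq. 4 and completes the proof. ∎
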